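\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bN}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\tr}{tr}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\uu}[1]{\underline{\underline{#1}}}

\title{Euler trails and graph independence over the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

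\begin{abstract}
Charlesworth, de Santiago, Hayes, Jekel, Kunnawalkam Elayavalli, and Nelson proved that random permutations acting on overlapping tensor factors make bounded matrices almost surely asymptotically graph independent over the diagonal. We give a short proof based on Euler trails and the parity of vertex degrees. It uses no traffic theory, no Mingo--Speicher bound, and no concentration of measure, and it gives the optimal rate of decay for all even moments.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
In non-commutative probability, each of the basic ways of forming a product of algebras comes with a notion of independence. Tensor products give classical independence and free products give free independence. Between these lie the graph products, defined for groups by Green \cite{Green} and for operator algebras in \cite{Mlot,CF}, where a graph prescribes which pairs of factors commute and which are free. The associated notion is \emph{graph independence}.

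Large random matrices provide models for these notions. Conjugation by independent Haar unitaries produces freeness \cite{Voi}, and it produces graph independence when the unitaries act on suitably overlapping tensor factors \cite{CC,ML}. Independent random permutation matrices are also asymptotically free \cite{Nica}. Conjugation by them preserves the diagonal, however, and Au, C\'ebron, Dahlqvist, Gabriel, and Male \cite{ACDGM} used Male's theory of traffics \cite{Male} to show that it produces freeness with amalgamation over the diagonal. Charlesworth, de Santiago, Hayes, Jekel, Kunnawalkam Elayavalli, and Nelson \cite{CDHJKN} extended this to arbitrary graphs, and obtained from it a probabilistic proof that graph products preserve soficity. Later work includes quantitative results in the free case \cite{Imbert,AR} and unitary models for more general mixtures of independences \cite{GJ}.

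The purpose of this note is to give an elementary proof of the main theorem of \cite{CDHJKN}. The original proof is the only earlier one we know of.

\subsection{Main results}\label{subsec: results}
We use the model and terminology of \cite{CC,CDHJKN}. Let $\cG=(\cC,\cE)$ be a finite simple graph, whose vertices are called \emph{colors}, and let $\cS$ be a finite set of \emph{strings}. Each color $c$ is assigned a non-empty set $\cS_c\subseteq\cS$, in such a way that
\[
\cS_c\cap\cS_{c'}=\varnothing\quad\Longleftrightarrow\quad(c,c')\in\cE .
\]
Put $\cC_s=\{c: s\in\cS_c\}$ and $[n]=\{1,\dots,n\}$. A word $\chi:[k]\to\cC$ is \emph{$\cG$-reduced} if, whenever $1\le i<j\le k$ and $\chi(i)=\chi(j)$, some $g$ with $i<g<j$ has $(\chi(i),\chi(g))\notin\cE$, that is, $\cS_{\chi(i)}\cap\cS_{\chi(g)}\ne\varnothing$.

For a matrix $A$, let $\Delta(A)$ be its diagonal part, $\norm A$ its operator norm, and $\norm{A}_2=\tr(A^*A)^{1/2}$, where $\tr$ is the normalized trace.

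\begin{thm}\label{thm: main}
Fix a $\cG$-reduced word $\chi:[k]\to\cC$, positive integers $\ell(1),\dots,\ell(k)$, and $R>0$. For each $N\in\bN$, $i\in[k]$, and $j\in[\ell(i)]$, let
\[
\Lambda_{i,j}^{(N)}\in\bigotimes_{\cS}M_N(\bC)
\qquad\text{and}\qquad
X_{i,j}^{(N)}\in\bigotimes_{\cS_{\chi(i)}}M_N(\bC)
\]
be deterministic matrices of operator norm at most $R$, with $\Lambda_{i,j}^{(N)}$ diagonal. Let $(\Sigma_c^{(N)})_{c\in\cC}$ be the matrices of independent uniformly random permutations of the sets $[N]^{\cS_c}$. Define
\begin{align*}
\uu X_{i,j}^{(N)}&=\bigl(\Sigma_{\chi(i)}^{(N)}\bigr)^*X_{i,j}^{(N)}\,\Sigma_{\chi(i)}^{(N)}\otimes I_N^{\otimes\cS\setminus\cS_{\chi(i)}},\\
Y_i^{(N)}&=\Lambda_{i,1}^{(N)}\uu X_{i,1}^{(N)}\cdots\Lambda_{i,\ell(i)}^{(N)}\uu X_{i,\ell(i)}^{(N)},\\
W^{(N)}&=\bigl(Y_1^{(N)}-\Delta(Y_1^{(N)})\bigr)\cdots\bigl(Y_k^{(N)}-\Delta(Y_k^{(N)})\bigr).
\end{align*}
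Then for each $p\in\bN$ there is a constant $C_p$, independent of $N$, such that
\begin{equation}\label{eq: moments}
\bE\,\bigl\|\Delta(W^{(N)})\bigr\|_2^{2p}\le C_pN^{-p}.
\end{equation}
Consequently, $\|\Delta(W^{(N)})\|_2\to0$ almost surely.
\end{thm}

The last assertion is \cite[Theorem 1.1]{CDHJKN}, and the case $p=1$ of \eqref{eq: moments} is also obtained there. That proof expands the second moment into traffic moments and bounds them by a theorem of Mingo and Speicher \cite{MS}. It finds the leading terms by analyzing cut edges and graphs of colored components, cancels some of them by inclusion--exclusion, and shows that none remain. Almost sure convergence then comes from Maurey's concentration inequality \cite{Maurey}.

Here we never identify leading terms, and we need no cancellation among them. We write the diagonal entries of $W^{(N)}$ as sums over closed walks, and bound the expectation of each term in the resulting expansion in absolute value. There are three ingredients.
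\begin{itemize}
\item A sum of products of entries of $n\times n$ contractions, indexed by a multigraph that splits into $r$ trails, is $O(n^r)$ (Lemma \ref{lem: average}).
\item The number of vertices minus the least number of trails cannot increase when vertices are identified. In our setting, a change of parity forces it to decrease (Lemma \ref{lem: quotient}).
\item Every closed walk coming from a reduced word exhibits such a change of parity on some string (Lemma \ref{lem: parity}).
\end{itemize}
This treats all $p$ at once, and $p=2$ gives almost sure convergence. The only outside results used are the handshake lemma and Euler's theorem on closed trails.

Several features of the argument come from \cite{CDHJKN}, which builds on \cite{Male,ACDGM}. These are the sorting of indices by their coincidences, the use of one multigraph for each color and one for each string, and the counting of powers of $N$ string by string. The choice of a shortest interval in Lemma \ref{lem: parity} is modeled on \cite[\S3.4]{CDHJKN}. Lemma \ref{lem: average} is a weak form of the bound in \cite{MS}; see Remark \ref{rem: MS}. The new point is that this weak form suffices, and that its exponent is easy to follow under identification of vertices.

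\section{Preliminaries}

\subsection{Combinatorial background}
A \emph{multigraph} is finite and undirected, and may have parallel edges and self-loops. A self-loop adds two to the degree of its vertex. A \emph{trail} is a walk that repeats no edge. A \emph{quotient} of a multigraph is obtained by identifying some vertices and keeping all edges, so the two have the same edge set.

A vertex is \emph{odd} if its degree is odd, and a multigraph is \emph{even} if it has no odd vertices. For $F\subseteq E(H)$, the \emph{$F$-degree} of a vertex is its degree in $(V(H),F)$. We say that $F$ is \emph{even in $H$} if all $F$-degrees are even.

The handshake lemma says that each component of a multigraph has an even number of odd vertices. Euler's theorem says that a connected even multigraph has a closed trail using every edge (see for instance \cite[Chapter I]{Bol}).

\begin{defn}\label{def: delta}
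For a multigraph $H$, put
\[
r(H)=\tfrac12\,\#\{\text{odd vertices of }H\}+\#\{\text{even components of }H\},
\qquad
\delta(H)=\#V(H)-r(H).
\]
\end{defn}

Both quantities are additive over disjoint unions. A connected multigraph with at most two odd vertices has $r=1$.

We recall a classical consequence of Euler's theorem: \emph{if $H$ has no isolated vertices, its edges can be partitioned into $r(H)$ non-empty trails}. Indeed, an even component is a single trail. In a component with $2m>0$ odd vertices, join these in pairs by $m$ new edges and take a closed trail using every edge. No two new edges share a vertex, so deleting them leaves $m$ non-empty trails.

\subsection{Matrix entries}
We index matrices in $\bigotimes_\cS M_N(\bC)$ by points $x\in[N]^\cS$, and write $A(x,y)$ for the entries. The $s$-coordinate of $x$ is $x(s)$, and $x|_c\in[N]^{\cS_c}$ is the restriction of $x$ to $\cS_c$. From now on we drop the superscript $(N)$. Let $\sigma_c$ be the permutation with matrix $\Sigma_c$. For $c=\chi(i)$ we have
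\begin{equation}\label{eq: entries}
\uu X_{i,j}(x,y)=
\begin{cases}
X_{i,j}\bigl(\sigma_c(x|_c),\sigma_c(y|_c)\bigr)&\text{if $x$ and $y$ agree outside $\cS_c$,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Recall that transposition and entrywise conjugation preserve the operator norm.

\section{Proof of the main result}

We keep the notation of \S\ref{subsec: results}, and rescale so that $R=1$. Appendix \ref{app} contains a small example and a table of notation.

\subsection{Closed walks}
Put $t_i=\ell(1)+\dots+\ell(i)$, with $t_0=0$, and let $L=t_k$. For $t=t_{i-1}+j$ with $j\in[\ell(i)]$, write $X_t=X_{i,j}$, $\Lambda_t=\Lambda_{i,j}$, and $c_t=\chi(i)$.

\begin{defn}\label{def: walk}
An \emph{admissible walk based at $x$} is a sequence $\gamma=(x_0,\dots,x_L)$ in $[N]^\cS$ with $x_0=x_L=x$ such that
\begin{enumerate}[(a)]
\item $x_{t-1}$ and $x_t$ agree outside $\cS_{c_t}$, for each $t\in[L]$;
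\item $x_{t_{i-1}}\ne x_{t_i}$, for each $i\in[k]$.
\end{enumerate}
Its $t$-th \emph{step} goes from $x_{t-1}$ to $x_t$ and has color $c_t$. The steps with $t_{i-1}<t\le t_i$ form its $i$-th \emph{segment}.
\end{defn}

Subtracting $\Delta(Y_i)$ from $Y_i$ simply deletes the diagonal entries, which accounts for (b). So by \eqref{eq: entries} and matrix multiplication,
\begin{equation}\label{eq: expansion}
W(x,x)=\sum_{\gamma\text{ admissible, based at }x}\lambda(\gamma)\,w(\gamma),
\end{equation}
where
\[
\lambda(\gamma)=\prod_{t=1}^L\Lambda_t(x_{t-1},x_{t-1}),
\qquad
w(\gamma)=\prod_{t=1}^LX_t\bigl(\sigma_{c_t}(x_{t-1}|_{c_t}),\,\sigma_{c_t}(x_t|_{c_t})\bigr).
\]
Note that $\lambda(\gamma)$ is deterministic and $|\lambda(\gamma)|\le1$.

\begin{notation}\label{not: graphs}
To a finite list of admissible walks we attach the following multigraphs. Their edges are steps, and steps from different entries of the list count as different edges.
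\begin{itemize}
\item For a color $c$, the edges of $H_c$ are the steps of color $c$. A step from $x$ to $y$ joins $x|_c$ to $y|_c$. The vertices of $H_c$ are the ends of these edges.
\item For a string $s$, the edges of $G_s$ are the steps with color in $\cC_s$. A step from $x$ to $y$ joins $x(s)$ to $y(s)$. The vertices of $G_s$ are the $s$-coordinates of all points of the walks.
\item For a string $s$, let $H^s=\bigsqcup_{c\in\cC_s}H_c$.
\end{itemize}
\end{notation}

By (a), steps with color outside $\cC_s$ do not change the $s$-coordinate. Each walk therefore projects to a closed trail in $G_s$ passing through all of its $s$-coordinates, and so $G_s$ is even. Call $s$ \emph{used} if it lies in some $\cS_{\chi(i)}$. In that case these trails are non-empty, so $G_s$ has no isolated vertices and is the quotient of $H^s$ under $a\mapsto a(s)$.

\subsection{Averaging over a permutation}
The next lemma is the only analytic estimate in the proof.

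\begin{lem}\label{lem: average}
Let $H$ be a multigraph with $m$ edges, no isolated vertices, and $V(H)\subseteq[n]$. For each edge $e$, let $e_-,e_+$ be its ends, in either order, and let $A_e\in M_n(\bC)$ satisfy $\norm{A_e}\le1$. If $\sigma$ is a uniformly random permutation of $[n]$, then
\[
\Bigl|\bE\prod_{e\in E(H)}A_e\bigl(\sigma(e_-),\sigma(e_+)\bigr)\Bigr|\le C\,n^{-\delta(H)},
\]
where $C$ depends only on $m$.
\end{lem}

\begin{proof}
We may assume $m\ge1$. Let $v=\#V(H)\le2m$. The restriction of $\sigma$ to $V(H)$ is uniform among the injections $V(H)\to[n]$, of which there are at least $\binom nv\ge(n/v)^v$. So it suffices to show that
\[
Z=\sum_{\phi:V(H)\hookrightarrow[n]}\ \prod_eA_e\bigl(\phi(e_-),\phi(e_+)\bigr)
\qquad\text{satisfies}\qquad|Z|\le2^{2m^2}n^{r(H)}.
\]

Partition the edges into $r(H)$ non-empty trails, and unroll each trail into a path with distinct vertices. The disjoint union $P$ of these paths has at most $2m$ vertices. Let $\nu:V(P)\to V(H)$ be the natural surjection, and let $\tilde e_\pm$ be the ends of $e$ in $P$, labeled so that $\nu(\tilde e_\pm)=e_\pm$. A map $\psi:V(P)\to[n]$ has the form $\phi\circ\nu$ with $\phi$ injective exactly when $\psi$ and $\nu$ identify the same pairs of vertices. Thus
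\[
Z=\sum_{\psi:V(P)\to[n]}K(\psi)\prod_eA_e\bigl(\psi(\tilde e_-),\psi(\tilde e_+)\bigr),
\]
where, with products over unordered pairs of distinct vertices of $P$,
\[
K(\psi)=\prod_{\nu(a)=\nu(b)}1_{\psi(a)=\psi(b)}\prod_{\nu(a)\ne\nu(b)}\bigl(1-1_{\psi(a)=\psi(b)}\bigr).
\]
Substitute $1_{i=j}=\frac1n\sum_{\omega^n=1}\omega^i\omega^{-j}$ and expand. There are at most $2m^2$ factors, and the coefficients in each have total absolute value at most $2$. Hence $K$ is a linear combination of functions $\psi\mapsto\prod_a\omega_a^{\psi(a)}$ with $|\omega_a|=1$, whose coefficients have total absolute value at most $2^{2m^2}$.

When $K$ is replaced by one such function, the sum over $\psi$ factors over the $r(H)$ paths. A path with $h$ edges contributes
\[
\langle\mathbf 1,\,D_0B_1D_1\cdots B_hD_h\mathbf 1\rangle .
\]
Here $\mathbf1=(1,\dots,1)\in\bC^n$, each $D_i$ is a diagonal unitary, and each $B_i$ is some $A_e$ or its transpose. This number has absolute value at most $\langle\mathbf 1,\mathbf 1\rangle=n$, and the bound on $Z$ follows.
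\end{proof}

\begin{remark}\label{rem: MS}
Sums such as $Z$ have long been studied in random matrix theory; see \cite{BS,MS}, and \cite[\S7.4]{BCC} for an estimate concerning even graphs. Without the injectivity constraint, the optimal exponent is given by \cite[Theorem 6]{MS} in terms of the leaves of the forest of two-edge-connected components. It is at most $r(H)$, because each leaf of a non-trivial tree of that forest contains an odd vertex. The use of transposes to reverse edges also appears in \cite{MS}.
\end{remark}

\subsection{Growth rates and parity}
Each vertex of $G_s$ will contribute a factor $N$ to the number of terms, while Lemma \ref{lem: average} will supply a factor $N^{-\delta(H^s)}$. We now compare the two exponents.

\begin{lem}\label{lem: quotient}
Let $G$ be a quotient of a multigraph $H$.
\begin{enumerate}[(1)]
\item We have $\delta(H)\ge\delta(G)$. In particular, if $G$ is connected and even, then $\delta(H)\ge\#V(G)-1$.
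\item If $G$ is connected and even, and some set $F$ of edges is even in $G$ but not in $H$, then $\delta(H)\ge\#V(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) It is enough to check that identifying two vertices lowers $r$ by at most one. If both are odd, the number of odd vertices drops by two and every even component survives. Otherwise the number of odd vertices is unchanged. The number of even components then drops by at most one, since at most two components are affected, and two even components merge into an even component.

(2) Let $a\in V(H)$ have odd $F$-degree. Its image in $G$ has even $F$-degree, so $a$ is identified with at least one other vertex. Let $G'$ be the quotient of $H$ in which $a$ is kept separate and all other vertices are identified as in $G$. Then $G$ arises from $G'$ by identifying $a$ with one other vertex $a'$.

The vertices of $G'$ with odd $F$-degree are exactly $a$ and $a'$. By the handshake lemma they are joined by a path in $F$. Since $G$ is connected, it follows that $G'$ is connected. Only $a$ and $a'$ can be odd in $G'$, so $r(G')=1$. By (1),
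\[
\delta(H)\ge\delta(G')=\#V(G')-1=\#V(G).\qedhere
\]
\end{proof}

The next lemma produces the set $F$. It is the only place where we use the centering condition (b) and the assumption that $\chi$ is reduced.

\begin{lem}\label{lem: parity}
For each admissible walk $\gamma$ there are a used string $s$ and a set $F$ of steps of $\gamma$, with colors in $\cC_s$, such that $F$ is even in $G_s$ but not in $H^s$.
\end{lem}

The $F$-degrees depend only on $\gamma$, so the multigraphs here may be formed from any list containing $\gamma$.

\begin{proof}
Write $y_i=x_{t_i}$, so that the $i$-th segment runs from $y_{i-1}$ to $y_i$. Call $(i,j,s)$ a \emph{return} if
\[
1\le i\le j\le k,\qquad s\in\cS_{\chi(i)},\qquad y_{i-1}(s)=y_j(s).
\]
Returns exist, since $y_0=y_k$ and $\cS_{\chi(1)}\ne\varnothing$. Choose one with $j-i$ minimal. Let $F$ consist of the steps in segments $i,\dots,j$ whose colors lie in $\cC_s$. These form a closed trail in $G_s$, so $F$ is even in $G_s$.

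Put $c=\chi(i)\in\cC_s$. We show that the vertex $a=y_i|_c$ of $H_c$ has odd $F$-degree. The edges of $F$ in $H_c$ split into trails from $y_{m-1}|_c$ to $y_m|_c$, one for each $m\in\{i,\dots,j\}$ with $\chi(m)=c$. It suffices to show that $a$ occurs exactly once among the ends of these trails. It occurs once for $m=i$, because $y_{i-1}|_c\ne y_i|_c$ by (a) and (b).

Suppose it occurs again, so that $a=y_h|_c$ with $h\in\{m-1,m\}$, $i<m\le j$, and $\chi(m)=c$. Let $g$ be the least index greater than $i$ such that $\cS_{\chi(g)}$ meets $\cS_c$, and let $s'$ be a common string. Since $\chi$ is reduced, $g<m$, and so $i<g\le h\le j$. Segments $i+1,\dots,g-1$ do not change the $s'$-coordinate, whence
\[
y_{g-1}(s')=y_i(s')=y_h(s').
\]
Thus $(g,h,s')$ is a return with $h-g<j-i$, a contradiction.
\end{proof}

\subsection{Moments and almost sure convergence}

\begin{proof}[Proof of Theorem \ref{thm: main}]
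Fix $p\in\bN$. Let $\Gamma=(\gamma_1,\gamma_1',\dots,\gamma_p,\gamma_p')$ range over the lists of admissible walks in which $\gamma_q$ and $\gamma_q'$ have the same base point for each $q$. Since $\norm{\Delta(W)}_2^2=N^{-\#\cS}\sum_x|W(x,x)|^2$, the expansion \eqref{eq: expansion} gives
\begin{equation}\label{eq: sum}
\bE\norm{\Delta(W)}_2^{2p}\le N^{-p\#\cS}\sum_\Gamma|\bE\,w(\Gamma)|,
\qquad\text{where }w(\Gamma)=\prod_{q=1}^pw(\gamma_q)\overline{w(\gamma_q')}.
\end{equation}

Fix $\Gamma$ and form its multigraphs as in Notation \ref{not: graphs}. By independence, $\bE\,w(\Gamma)$ factors over the colors. Apply Lemma \ref{lem: average} to each $H_c$, with $n=N^{\#\cS_c}$ and with the matrices $X_t$ or their entrywise conjugates on the edges. This yields
\begin{equation}\label{eq: term}
|\bE\,w(\Gamma)|\le C\prod_{c\in\cC}N^{-\#\cS_c\,\delta(H_c)}=C\prod_{s\in\cS}N^{-\delta(H^s)},
\end{equation}
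with $C$ independent of $N$ and $\Gamma$.

For each $q\in[p]$, let $s_q$ be a string given by Lemma \ref{lem: parity} for $\gamma_q$. We claim that for every string $s$,
\begin{equation}\label{eq: string}
\#V(G_s)-\delta(H^s)\le\#\{q:s_q\ne s\}.
\end{equation}
If $s$ is not used, then $H^s$ is empty, $G_s$ has at most $p$ vertices, and the right side is $p$. If $s$ is used, apply Lemma \ref{lem: quotient} to each component of $G_s$ and its preimage in $H^s$. By part (1), each component contributes at most $1$ to the left side. By part (2), it contributes at most $0$ if it contains the projection of some $\gamma_q$ with $s_q=s$. Every component contains the projection of some $\gamma_q$, because $\gamma_q'$ shares its base point with $\gamma_q$. Hence at most $\#\{q:s_q\ne s\}$ components make a positive contribution, which proves \eqref{eq: string}.

The right sides of \eqref{eq: string} sum over $s$ to $p\#\cS-p$. Combining this with \eqref{eq: sum} and \eqref{eq: term}, we get
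\[
\bE\norm{\Delta(W)}_2^{2p}\le CN^{-p}\sum_\Gamma\prod_{s\in\cS}N^{-\#V(G_s)}.
\]
Sort the lists $\Gamma$ into classes by recording, for each $s$, which of their $2p(L+1)$ points have equal $s$-coordinates. The numbers $\#V(G_s)$ are constant on each class, and a class has at most $\prod_sN^{\#V(G_s)}$ members. The last sum is therefore at most the number of classes, which is bounded independently of $N$. This proves \eqref{eq: moments}.

Taking $p=2$ gives $\bE\sum_N\|\Delta(W^{(N)})\|_2^4<\infty$. The series is thus almost surely finite, so its terms tend to zero almost surely.
\end{proof}

\begin{remark}
The exponent in \eqref{eq: moments} cannot be improved in general. Take one string and two colors, and let $Y_1$ and $Y_2$ be independent random conjugates of the matrix of an $N$-cycle, $N\ge2$. Then $\norm{\Delta(W)}_2^2$ is the proportion of points fixed by $Y_1Y_2$, which has mean $1/(N-1)$. By Jensen's inequality its $p$-th moment is at least $N^{-p}$.
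\end{remark}

\appendix

\section{Notes}\label{app}

\subsection{An example}
This example shows why the string in Lemma \ref{lem: parity} has to be chosen. Take strings $1,2$ and colors $\mathsf b,\mathsf g,\mathsf r$, with $\cS_{\mathsf b}=\{1,2\}$ and $\cS_{\mathsf g}=\cS_{\mathsf r}=\{2\}$. For the word $\mathsf{bgrb}$ with all $\ell(i)=1$, consider the admissible walk
\[
\gamma:\quad(1,1)\xrightarrow{\ \mathsf b\ }(2,2)\xrightarrow{\ \mathsf g\ }(2,3)\xrightarrow{\ \mathsf r\ }(2,2)\xrightarrow{\ \mathsf b\ }(1,1).
\]
Let $p=1$ and $\Gamma=(\gamma,\gamma)$. Each of $H_{\mathsf b}$, $H_{\mathsf g}$, and $H_{\mathsf r}$ consists of two vertices joined by an even number of edges, and so has $\delta=1$.

On string $1$, the quotient map $H^1\to G_1$ is an isomorphism. No parity changes, and $\#V(G_1)-\delta(H^1)=2-1=1$. The shortest return is $(i,j,s)=(2,3,2)$, for which $F$ consists of the two middle steps of $\gamma$. They form a cycle in $G_2$ but are disjoint edges in $H^2$, and $\#V(G_2)-\delta(H^2)=3-3=0$.

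The class of $\Gamma$ has at most $N^5$ members, each with $|\bE\,w(\Gamma)|=O(N^{-4})$. After the normalization $N^{-2}$ in \eqref{eq: sum}, it contributes $O(N^{-1})$.

\subsection{Summary of notation}\mbox{}

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
$\cS_c$, $\cC_s$ & strings of the color $c$; colors on the string $s$ & \S\ref{subsec: results}\\
$r(H)$ & half the odd vertices plus the even components & Definition \ref{def: delta}\\
$\delta(H)$ & $\#V(H)-r(H)$ & Definition \ref{def: delta}\\
$\lambda(\gamma)$, $w(\gamma)$ & deterministic and random weights of a walk & \eqref{eq: expansion}\\
$H_c$ & steps of color $c$, seen in the coordinates $\cS_c$ & Notation \ref{not: graphs}\\
$G_s$ & steps with color in $\cC_s$, seen in the coordinate $s$ & Notation \ref{not: graphs}\\
$H^s$ & disjoint union of the $H_c$ with $c\in\cC_s$ & Notation \ref{not: graphs}\\
\hline
\end{tabular}
\end{center}

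\end{document}
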